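\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
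\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Quandle Colorings of Random Grid Knots and Finite Quotients of Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a finite quandle all of whose nonempty sub-quandles are connected. We prove that the average number of $Q$-colorings of a uniformly random grid knot, or grid link, converges to the Hilbert polynomial $P_Q$ of Davis and Schlank, which for such $Q$ is a constant. All mixed moments converge as well, to their values for random braids. We deduce non-abelian moments of Cohen--Lenstra type for the fundamental groups of cyclic branched covers of random grid knots, and a Poisson law for their finite simple quotients. For an arbitrary finite quandle we show that the average grows at most polynomially.
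\end{abstract}

\section{Introduction}
The colorings of a link by finite quandles record the finite quotients of its group. Davis and Schlank \cite{DS} attached to every finite quandle $Q$ a polynomial $P_Q$, whose value at $n\gg0$ is the average number of $Q$-colorings of the closure of a random braid on $n$ strands. Their average is taken over the profinite braid group. It therefore describes braids that are arbitrarily long compared to $n$, and Burnside's lemma turns it into a count of orbits. It is natural to ask whether $P_Q$ says something about random links, or only about this way of averaging.

Our goal is to answer this for a standard finite model, in which no such averaging is available. Let $L_n$ be the link of a uniformly random $n\times n$ grid diagram, and let $K_n$ be the knot of a uniformly random $n\times n$ grid diagram with one component. Following \cite{DS}, call $Q$ \emph{stable} if $P_Q$ is a nonzero constant. All finite latin quandles are stable, and so are the non-splitting conjugacy classes of Ellenberg, Venkatesh and Westerland \cite{EVW}. Write $\col_Q$ for the number of colorings. We prove:

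\begin{theorem}[Theorem \ref{Thm: main}, Corollary \ref{Cor: moments}]
Let $Q$ be a stable quandle. Then
$$\lim_{n\to\infty}\EE\,\col_Q(K_n)=\lim_{n\to\infty}\EE\,\col_Q(L_n)=P_Q.$$
Every mixed moment of coloring numbers by stable quandles converges to its value for random braids.
\end{theorem}

Stable quandles detect all finite quotients of order prime to $d$ of the fundamental group of the $d$-fold cyclic branched cover $\Sigma_d(K)$. In Theorem \ref{Thm: covers} we compute the corresponding moments, which are a topological counterpart of the non-abelian Cohen--Lenstra moments of \cite{LWZ}. For simple groups they determine a limit law.

\begin{theorem}[Theorem \ref{Thm: Poisson}]
Let $S$ be a finite non-abelian simple group and let $d$ be a prime not dividing $|\Aut(S)|$. The number of normal subgroups of $\pi_1\Sigma_d(K_n)$ with quotient $S$ converges in law to $d$ times a Poisson variable of mean
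$$\frac{|H_2(S,\ZZ)|}{d\,|\Out(S)|}.$$
\end{theorem}

Finite quotients of random $3$-manifold groups were studied by Dunfield and Thurston \cite{DT}, who found the analogous Poisson law, and by Sawin and Wood \cite{SW}. As in \cite{DS}, these works first let the length of a random walk tend to infinity. The published results on random grid diagrams that we know concern the number of components, the writhe and finite type invariants; see \cite{EZ,Doig,BK}. The question whether statistics of random knots are independent of the model is raised in \cite{EHLN}.

The proof reads the diagram row by row. This expresses the average as a product of $n$ operators, acting on functions of the colors and positions of $2k$ strands. Each operator has norm at most $1+O(1/k)$, and an explicit vector is preserved up to errors of size $O(1/k)$. Neither of these quantities is summable, and the two main steps deal with this. Proposition \ref{Prp: block} bounds a whole block of rows by the very quantity that we are estimating. Lemma \ref{Lma: damping} shows that the errors do not accumulate.

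For quandles that are not stable we prove only a polynomial upper bound (Theorem \ref{Thm: bound}); see Remark \ref{Rmk: unstable}.

\subsection{The Contents of this Paper}
Section $2$ recalls the facts about quandles that we use, states the main results and constructs the row operators. It also contains the two norm estimates, which hold for every finite quandle.

Section $3$ builds the model vector from the enveloping groups of the sub-quandles of $Q$, and controls its errors. This is where stability enters.

Section $4$ computes the limit for links, first for a tangle that has only maxima and then for a random grid.

Section $5$ passes from links to knots by inclusion-exclusion over components.

Section $6$ treats higher moments and branched covers, and section $7$ contains examples.

\section{From Grid Diagrams to Operators}

\subsection{Established facts about quandles}
We use the conventions of \cite{DS}; the notions go back to \cite{Joyce}.

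\begin{definition}
A \emph{quandle} is a set $Q$ with a permutation $\varphi_x$ of $Q$ for each $x\in Q$, such that
$$\varphi_x(x)=x\;,\qquad \varphi_{\varphi_x(y)}=\varphi_x\varphi_y\varphi_x^{-1}.$$
It is \emph{connected} if the group $\Inn(Q)$ generated by the $\varphi_x$ is transitive. We write $R\le Q$ if $R$ is a \emph{sub-quandle}, meaning that $\varphi_x(R)=R$ for all $x\in R$. In this paper sub-quandles are nonempty.
\end{definition}

A \emph{$Q$-coloring} of an oriented link diagram assigns elements of $Q$ to the arcs. If an arc of color $x$ points downwards, a strand passing under it from right to left must change its color by $\varphi_x$. A coloring is \emph{dominant} if its colors generate $Q$. The numbers $\col_Q$ and $\col_Q^\dom$ of colorings and of dominant colorings are link invariants, and
\begin{equation}\label{eqn: col}
\col_Q=\sum_{R\le Q}\col_R^\dom\;,\qquad \col_{Q\times Q'}=\col_Q\cdot\col_{Q'}.
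\end{equation}

The \emph{enveloping monoid} $\A_Q$ and the \emph{enveloping group} $\As(Q)$ are generated by $Q$, subject to $xy=\varphi_x(y)x$. We let $\Gamma_Q$ be the kernel of the degree map $\As(Q)\to\ZZ$. A word is \emph{dominant} if its letters generate $Q$.

\begin{theorem}[\cite{DS}]\label{Thm: DS}
Let $Q$ be a finite nonempty quandle. There are polynomials $P_Q$ and $P_Q^\dom$ which, for $n\gg0$, count the elements and the dominant elements of degree $n$ in $\A_Q$. These numbers are the Haar averages of $\col_Q$ and $\col_Q^\dom$ over $\widehat{B_n}$, and $P_Q=\sum_{R\le Q}P_R^\dom$. The quandle $Q$ is stable iff all of its sub-quandles are connected. A product of stable quandles is stable.
\end{theorem}

Stable quandles are also known as finite \emph{superconnected} quandles \cite{Bonatto}. From now on $Q$ is a finite quandle with $q\ge1$ elements. The letters $C,c$ denote positive constants, depending only on $Q$ unless indicated otherwise.

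\subsection{Grid diagrams and their statistics}
Number $n$ rows from top to bottom and let $\pi$ be a permutation of the rows. For every $i$ with $\pi(i)\ne i$, choose a \emph{position} in $(0,1)$, and draw there a vertical \emph{column}, oriented from a mark $X$ in row $i$ to a mark $O$ in row $\pi(i)$. In each row join $O$ to $X$, passing under the columns. Rows fixed by $\pi$ stay empty. The positions will always be independent and uniform.

If $\pi$ is a uniform derangement this gives $L_n$, and if $\pi$ is a uniform $n$-cycle it gives $K_n$. Every link has such a diagram, and a cyclic permutation of the rows does not change the link \cite{Cromwell}. We can now state the main results.

\begin{theorem}\label{Thm: main}
Let $Q$ be stable. For both $L_n$ and $K_n$, as $n\to\infty$,
$$\EE\,\col_Q\to P_Q\qquad\text{and}\qquad\EE\,\col_Q^\dom\to P_Q^\dom.$$
\end{theorem}

\begin{theorem}\label{Thm: bound}
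Let $Q$ be any quandle with $q$ elements and let $n\ge2$. Then $\EE\,\col_Q(L_n)$ is at most the corresponding average for the trivial quandle with $q$ elements. In particular
$$\EE\,\col_Q(L_n)\le3\binom{n+q-1}{q-1}.$$
\end{theorem}

\begin{remark}\label{Rmk: unstable}
Stability cannot simply be dropped from Theorem \ref{Thm: main}. The trivial quandle with two elements has $P_Q(n)=n+1$, while every knot has two colorings by it. We expect that $\EE\,\col_Q(L_n)\sim e^{-\deg P_Q}P_Q(n)$ for every finite quandle, but we do not prove this.
\end{remark}

It is convenient to let $\pi$ be uniform among \emph{all} permutations, and we do so unless stated otherwise. We write $Z_n$ for the resulting average of $\col_Q$. The empty link has one coloring.

A column has \emph{sign} $+1$ if it points downwards and $-1$ otherwise. \emph{Level $t$} is the horizontal line between rows $t$ and $t+1$. It meets
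$$k_t=|\{i\le t\;|\;\pi(i)>t\}|$$
columns of each sign. Each row $s$ has one of five \emph{types} $\theta_s$. It is \emph{void} if $\pi(s)=s$, a \emph{birth} if both of its columns lie below it, and a \emph{death} if both lie above it. Otherwise its two columns have the same sign, and it is a \emph{move} of that sign.

Given the sequence $\theta$, one recovers $\pi$ by choosing, at each move and each death, which of the columns arriving from above end there. These choices are therefore independent and uniform given $\theta$. Births from $k$ to $k+1$ are as many as deaths from $k+1$ to $k$, so
\begin{equation}\label{eqn: types}
\PP(\theta)=\frac1{n!}\prod_{s\text{ not void}}\max(k_{s-1},k_s).
\end{equation}

\subsection{Configurations and stacking}

\begin{definition}
Let $I$ be a finite set of \emph{points} with signs $\varepsilon_i$. A \emph{configuration} $w$ on $I$ gives the points distinct positions $u_i\in(0,1)$ and colors $y_i\in Q$. The set $\Omega_I$ of configurations carries the product of Lebesgue measure and counting measure, and we ignore null sets. Put
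$$g_w(u)=\prod_{u_i<u}\varphi_{y_i}^{\varepsilon_i}\in\Inn(Q),$$
with the factors written in order of increasing position. The \emph{left color} of the point $i$ is $z_i=g_w(u_i)y_i$. We let $\overline w$ be obtained from $w$ by reversing all signs and replacing colors by left colors.
\end{definition}

For fixed positions, the colors can be recovered from the left colors one at a time. Hence $w\mapsto\overline w$ is a measure-preserving bijection.

\begin{definition}
Let $w\in\Omega_I$ and $v\in\Omega_{I'}$. The \emph{stack} $w*v\in\Omega_{I\sqcup I'}$ is the union of $w$ and $v$, in which a point of $v$ with position $u$ and color $y$ receives the color $g_w(u)^{-1}y$.
\end{definition}

\begin{lemma}\label{Lma: stack}
${}$
\begin{enumerate}
\item We have $g_{w*v}=g_vg_w$. Stacking is an associative, measure-preserving bijection, and the points of $v$ have the same left colors in $w*v$ as in $v$.
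\item Let $I_0\subseteq I$. Let $v_1$ be $w*v$ with the points of $I_0$ deleted, and let $v_2$ be the union of $v$ and the restriction of $\overline w$ to $I_0$. Then $g_{v_1}=g_{v_2}g_w$.
\item In a configuration of two points, both colors equal $z$ iff both left colors equal $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (2) by letting $u$ increase from $0$. Suppose that $u$ passes a point which has sign $\varepsilon$ and color $y$ in $w*v$. Write $g=g_w(u)$, so that $\varphi_{gy}=g\varphi_yg^{-1}$. All multiplications below are on the right. At a point of $v$, the element $g_{v_1}$ is multiplied by $\varphi_y^\varepsilon$ and $g_{v_2}$ by $g\varphi_y^\varepsilon g^{-1}$. At a point of $I\setminus I_0$, both $g_{v_1}$ and $g_w$ are multiplied by $\varphi_y^\varepsilon$. At a point of $I_0$, the element $g_{v_2}$ is multiplied by $g\varphi_y^{-\varepsilon}g^{-1}$ and $g_w$ by $\varphi_y^\varepsilon$. In each case the identity persists.

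The case $I_0=\emptyset$ is the formula in (1), and the rest of (1) follows from it and the definition. Part (3) follows from $\varphi_z(z)=z$.
\end{proof}

For real functions we put $(\psi*\chi)(w*v)=\psi(w)\chi(v)$. This identifies $L^2(\Omega_I)\otimes L^2(\Omega_{I'})$ with $L^2(\Omega_{I\sqcup I'})$.

\begin{definition}
Let $i\in I$. Write a configuration as $w*p$, where $p$ is a configuration on $\{i\}$. Averaging over the position of $p$, with $w$ and the color of $p$ fixed, is an orthogonal projection $A_i$ of $L^2(\Omega_I)$. Using $p*w$ instead gives an orthogonal projection $A_i'$.

Let $\delta_z$ be the indicator that a single point has color $z$. A \emph{pair} is a configuration of two points of opposite signs and equal colors, and $F_1$ is the indicator of the pairs. By Lemma \ref{Lma: stack}(3), $F_1=\sum_z\delta_z*\delta_z$, whichever sign comes first.
\end{definition}

\subsection{The row operators}
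Let $\Omega_k$ be the space of configurations with $k$ points of each sign. Let $\Sym$ be the average over the sign-preserving permutations of these points, and let $\HH_k\subseteq L^2(\Omega_k)$ be its image. The \emph{birth operator} and its adjoint are
$$\beta\colon\HH_k\to\HH_{k+1}\;,\quad\beta\psi=\Sym(\psi*F_1)\;,\qquad(\beta^*\chi)(w)=\int_{\text{pairs }v}\chi(w*v).$$

\begin{definition}
The \emph{row operator} $T_s\colon\HH_{k_{s-1}}\to\HH_{k_s}$ is $\beta$ for a birth, $\beta^*$ for a death and the identity for a void row. For a move it is the average of the $A_i$ over the points $i$ of its sign. We put
$$U(a,b)=T_b\cdots T_{a+1}\;,\qquad f_{t,k}=\EE[U(0,t)1\;|\;k_t=k]\in\HH_k.$$
\end{definition}

In section $5$, configurations will contain \emph{extra points}, equally many of each sign, besides these $2k$ \emph{ordinary} ones. The row operators are then defined by the same formulas, with $\Sym$ and the averages running over ordinary points only.

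For a fixed $\pi$ and $\psi\in\HH_{k_a}$, define $W(a,b)\psi\in\HH_{k_b}$ as follows. Place $w\in\Omega_{k_b}$ on the columns at level $b$, averaging over all sign-preserving ways to do so. Sum the value of $\psi$ at level $a$ over the colorings of the strip between the two levels that extend $w$. Then integrate over the positions of the other columns in the strip.

\begin{proposition}\label{Prp: transfer}
We have $\EE[W(a,b)\;|\;\theta]=U(a,b)$. In particular $\EE[\col_Q\;|\;\theta]=U(0,n)1$, and for $a\le n/2$,
\begin{equation}\label{eqn: split}
Z_n=\EE\,\ip{U(a,n-a)f_{a,k_a}}{f_{a,k_{n-a}}}.
\end{equation}
\end{proposition}
\begin{proof}
A coloring is determined by the colors of the columns. Consider a row whose columns have positions $u,u'$ and colors $y,y'$. Let $w$ be the configuration of the columns that are present both above and below the row. The row imposes exactly the relation
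\begin{equation}\label{eqn: row}
g_w(u)y=g_w(u')y'.
\end{equation}
So the configurations above and below a birth are $w$ and $w*v$ for a pair $v$, and a death is the reverse. For a move they are $w*p$ and $w*p'$, where $p$ and $p'$ have the same color. The columns that end in each row are chosen independently and uniformly, which gives the first claim.

By (\ref{eqn: types}), given $k_a$ and the types of rows $a+1,\dots,n-a$, the first $a$ and the last $a$ types are independent. Read the last $a$ types backwards, exchanging births and deaths. They then have the law of an initial segment of length $a$ conditioned to end at $k_{n-a}$, and their product of operators is replaced by its adjoint. This gives (\ref{eqn: split}).
\end{proof}

\begin{remark}\label{Rmk: row}
Say $u<u'$, and let $z$ be the left side of (\ref{eqn: row}). Adding the column at $u'$ to $w$ changes nothing, and adding the column at $u$ applies $\varphi_z^{\pm1}$ to the right side. So we may also take $w$ in (\ref{eqn: row}) to be the whole configuration just above the row.

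The function $f_{t,k}$ does not depend on $n$. It is the average number of colorings of a uniformly random \emph{partial diagram}: there are $t$ rows, $t-k$ of the marks $X$ are matched with marks $O$, and the other $2k$ marks carry columns that leave through the bottom.
\end{remark}

The next lemma is a commutation relation of the kind familiar from Fock spaces with exchange statistics \cite{LM}. We write $\Alt$ for the signed average over permutations, and put
$$\lambda_k=\sqrt{\frac{k+q}{k+1}}.$$

\begin{lemma}\label{Lma: norm}
Single out $k$ points of each sign, and let $\Sym$ and $\Alt$ act on these points and on any newly added ones. Other points may be present. Let $\psi$ be a function of all the points, and let $\chi$ be a function with one more point of each sign. Below, $i$ is any of the points being permuted.
\begin{enumerate}
\item If $\psi$ and $\chi$ are symmetric, then
$$|\ip{\psi*F_1}\chi|\le\lambda_k\|\psi\|\,\|A_i\chi\|\;,\qquad|\ip{F_1*\psi}\chi|\le\lambda_k\|\psi\|\,\|A_i'\chi\|.$$
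In particular $\beta$ has norm at most $\lambda_k$ on $\HH_k$.
\item If $\psi$ and $\chi$ are antisymmetric, then
$$k\|A_i\psi\|^2\le q\|\psi\|^2\;,\qquad|\ip{\psi*F_1}\chi|\le\frac q{k+1}\|\psi\|\,\|\chi\|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Add one point, and let $\tau$ exchange it with a singled out point $i$ of the same sign. Write a configuration as $w*v$, with $v$ on these two points. The functions $\psi*\delta_z$ and $\tau(\psi*\delta_z)$ can both be nonzero only if both left colors of $v$ equal $z$, that is, if both of its colors equal $z$. Therefore
$$\sum_z\ip{\psi*\delta_z}{\tau(\psi*\delta_z)}=\sum_z\int_w\iint\psi(w*(u,z))\,\psi(w*(u',z))\,du\,du'=\|A_i\psi\|^2.$$
In the symmetric case this gives
$$\sum_z\|\Sym(\psi*\delta_z)\|^2=\frac{q\|\psi\|^2+k\|A_i\psi\|^2}{k+1}\le\lambda_k^2\|\psi\|^2.$$
In the antisymmetric case it gives
$$0\le\sum_z\|\Alt(\psi*\delta_z)\|^2=\frac{q\|\psi\|^2-k\|A_i\psi\|^2}{k+1},$$
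which proves the first claim of (2).

Now let $i$ be one of the two new points, and let $\chi_z$ be the partial inner product of $\chi$ with $\delta_z$ in the last factor $L^2(\Omega_{\{i\}})$. Then
$$\ip{\psi*F_1}\chi=\sum_z\ip{\psi*\delta_z}{\chi_z}\;,\qquad\sum_z\|\chi_z\|^2=\|A_i\chi\|^2.$$
Since $\chi_z$ inherits the symmetry of $\chi$, we may apply $\Sym$ or $\Alt$ to $\psi*\delta_z$. Cauchy--Schwarz gives the first claim of (1) and the second claim of (2). The second claim of (1) is proved in the same way with all stacks reversed, using the other direction of Lemma \ref{Lma: stack}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: bound}]
Let $\Lambda$ be the product of $\lambda_{k_s}^2$ over all deaths $s$. Moves have norm at most $1$, so Lemma \ref{Lma: norm} gives
\begin{equation}\label{eqn: Lambda}
\|U(a,b)\|\le\Lambda\qquad\text{for all }a\le b.
\end{equation}
The columns at any level are matched by the arcs above it. So a death from $k+1$ to $k$ closes a component with probability $1/(k+1)$, whatever the earlier choices were. Since $\lambda_k^2=1+(q-1)/(k+1)$, it follows that $\Lambda$ is the average of $q^{\#\text{components}}$ given $\theta$. Being a derangement depends only on $\theta$, which proves the first claim. It has probability at least $1/3$, and $\EE\,q^{\cyc(\pi)}=\binom{n+q-1}{q-1}$, where $\cyc$ counts cycles.
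\end{proof}

By Jensen's inequality the same computation, with $q^p$ in place of $q$, gives
\begin{equation}\label{eqn: moments}
\EE\|f_{t,k_t}\|^p\le\EE\Lambda^p\le(n+1)^{q^p}\qquad(p=1,2,\dots).
\end{equation}

\subsection{Blocks of rows}
Multiplying the bounds for single rows loses a power of $n$. The next estimate avoids this loss.

\begin{proposition}\label{Prp: block}
Let $r\le t\le n$, and let $\psi\in\HH_{k_r}$ depend only on $\theta_1,\dots,\theta_r$. Let $k'$ be the number of $i\in(r,t]$ with $\pi(i)\notin(r,t]$, which has the same law as $k_{t-r}$. Then
$$\EE\,\big\|\EE[U(r,t)\psi\;|\;k_t]\big\|^2\le\EE\big[\|\psi\|^2\,\|f_{t-r,k'}\|^2\big].$$
\end{proposition}
\begin{proof}
By Proposition \ref{Prp: transfer} we may replace $U$ by $W$. A column with exactly one end in the block $(r,t]$ is \emph{incoming} if its other end is above the block, and \emph{outgoing} otherwise. Condition on $\theta_1,\dots,\theta_r$, on $k'$, and on the numbers of incoming columns of each sign. These data determine $k_t$. The conditional law of $\pi$ is invariant under composition, on either side, with permutations of the block. Hence the matching of marks inside the block is uniform, and the incoming and outgoing columns are attached uniformly to the remaining marks.

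Let $w_0$ be the configuration of the columns that pass over the entire block, and write the configuration at each level of the block as $w_0*v$. By Lemma \ref{Lma: stack}(1), the relations (\ref{eqn: row}) for the $w_0*v$ are the relations for the $v$ alone. So the conditional expectation of $W(r,t)\psi$ is $\Sym((1\otimes D)\psi)$ for an integral operator $D$. Its kernel $D(v,v')$ is the average number of colorings of the block alone, with $v$ on the incoming and $v'$ on the outgoing columns.

Now redirect every incoming column so that it leaves its row downwards. This reverses its sign and produces a uniformly random partial diagram. Consider a coloring of it with bottom configuration $w*v'$, where $w$ lives on the redirected columns. Apply $g_w(u)$ to the color of each column at position $u$. We use Lemma \ref{Lma: stack}(2) at each level, with $I_0$ the redirected columns that have not yet begun. Together with Remark \ref{Rmk: row}, it shows that this is a bijection onto the colorings of the block with $\overline w$ incoming and $v'$ outgoing. Thus
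$$D(\overline w,v')=f_{t-r,k'}(w*v').$$
The Hilbert--Schmidt norm of $D$ is therefore $\|f_{t-r,k'}\|$, and it bounds the operator norm. Jensen's inequality finishes the proof.
\end{proof}

\section{Quandles, Monoids and the Model Vector}

\subsection{Signed words}
For a quandle $R$, let $\B_R$ be the monoid with generators $x^+,x^-$ for $x\in R$ and relations
$$x^\varepsilon y^{\varepsilon'}=(\varphi_x^\varepsilon y)^{\varepsilon'}x^\varepsilon.$$
Let $\rho_R\colon\B_R\to\As(R)$ send $x^\pm$ to $x^{\pm1}$. Reading a configuration $w$ with colors in $R$ from left to right gives $[w]\in\B_R$. Moving the letters of $v$ to the left shows that
\begin{equation}\label{eqn: word}
[w*v]=[v][w].
\end{equation}
The next lemma is a version, with signs, of the Conway--Parker theorem \cite{FV,Wood}. We include the proof, which follows the usual argument; compare also \cite[\S\S3--4]{DS}.

\begin{lemma}\label{Lma: CP}
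Let $R$ be finite and connected.
\begin{enumerate}
\item The group $\Gamma_R$ is finite, of order $P_R^\dom$.
\item For $k\gg0$, all dominant words with $k$ letters of each sign and $\rho_R=1$ are equal in $\B_R$.
\item Fix a sequence with $k$ signs of each kind, and color it independently and uniformly by $R$. Then $\PP(\rho_R=1)\to1/|\Gamma_R|$ as $k\to\infty$, uniformly in the sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N\ge2$ with $\varphi_x^N=1$ for all $x$. The elements $s_x=(x^+)^N$ and $t_x=x^+x^-$ are central in $\B_R$. Also $y^\varepsilon s_x=s_{\varphi_y^\varepsilon x}y^\varepsilon$, and likewise for $t_x$. Any chosen letters of a word can be moved to its left end without being changed. If $a$ is dominant, the $\varphi_y$ for its letters $y$ generate the transitive group $\Inn(R)$. Hence $s_xa$ and $t_xa$ do not depend on $x$, and we write them as $sa$ and $ta$.

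Suppose that $a$ is dominant and has more than $|R|N$ positive letters. Some $x^+$ occurs $N+1$ times, so $a=sa'$ with $a'$ dominant. If $a'$ has a negative letter, write $a'=y^-a''$. Then $a=s_yy^-a''=t_y(y^+)^{N-1}a''$, so $a$ is $t$ times a dominant element.

Let $D_k$ be the finite set of dominant elements with $k$ letters of each sign. We have shown that $t\colon D_k\to D_{k+1}$ is surjective for large $k$, so it is eventually bijective. The group $\As(R)$ is the quotient of $\B_R$ by the relations $t_x=1$. As the $t_x$ are central, two elements of $D_k$ have the same image iff they agree after multiplication by a power of $t$. This proves (2).

The same argument in $\A_R$ shows that $s$ is bijective on dominant elements of large degree. The group $\As(R)$ is obtained from $\A_R$ by inverting the central elements $s_x$, and each of its elements is a fraction with a dominant numerator. So for large $n$ the dominant elements of degree $n$ in $\A_R$ map bijectively to the elements of degree $n$ in $\As(R)$. This proves (1).

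For (3), fix $x_0\in R$ and let $\mu$ be the law of $xx_0^{-1}\in\Gamma_R$ for uniform $x\in R$. It is invariant under conjugation by $x_0$. Moving the powers of $x_0$ to the right expresses $\rho_R$ as a product of $2k$ independent elements, each distributed by $\mu$ or its inverse. The support of $\mu$ contains $1$. It generates a normal subgroup modulo which all the generators agree, so it generates $\Gamma_R$. Convolution by $\mu$ therefore has norm less than $1$ on functions of mean zero, and (3) follows.
\end{proof}

\subsection{The model vector}
From here to the end of section $5$, the quandle $Q$ is stable.

\begin{definition}
On configurations with a total of $k$ points of each sign, put
$$M_R(w)=\frac{|\Gamma_R|}{|R|^k}\,\one\big[w\text{ has colors in }R\text{ and }\rho_R[w]=1\big]\;,\qquad M=\sum_{R\le Q}M_R.$$
We use the same letters for every $k$, and write $M^{(k)}$ when $k$ matters.
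\end{definition}

\begin{proposition}\label{Prp: model}
We have $A_iM=M$ for every point $i$, and the partial inner product of $M$ with $F_1$ in the last factor is $M$. In particular every row operator other than a birth takes $M$ to $M$. Moreover $M^{(0)}=P_Q$, and $\|M^{(k)}\|^2\to P_Q$ as $k\to\infty$.
\end{proposition}
\begin{proof}
By (\ref{eqn: word}), $M_R(w*p)$ does not depend on the position of $p$. For a pair $v$ of color $z$,
\begin{equation}\label{eqn: pair}
M_R(w*v)=|R|^{-1}\one[z\in R]\,M_R(w).
\end{equation}
This proves the first sentence. By Lemma \ref{Lma: CP} and Theorem \ref{Thm: DS} we have $\sum_R|\Gamma_R|=P_Q$ and $\|M_R\|^2\to|\Gamma_R|$. For $R\ne R'$,
$$\ip{M_R}{M_{R'}}\le C\left(\frac{|R\cap R'|^2}{|R||R'|}\right)^k\to0.\qedhere$$
\end{proof}

For points $i,i'$ of signs $+1,-1$ we put
$$E_{ii'}=M*F_1-M,$$
where $F_1$ is carried by $i$ and $i'$.

\begin{lemma}\label{Lma: error}
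Consider functions of $k$ ordinary points of each sign, and possibly extra points. Let $e=\beta M-M$, or let $e=E_{ii'}/k$ for two extra points $i,i'$. Then for $1\le m\le k^{1/8}$,
$$\|e\|\le\frac Ck\;,\qquad\|\beta^{*m}e\|\le\frac{Cm^{-1/4}}k.$$
\end{lemma}
\begin{proof}
We have $\beta M-M=k^{-2}\sum E_{ii'}$, the sum being over ordinary points. By (\ref{eqn: pair}) and Lemma \ref{Lma: stack},
$$E_{ii'}=\sum_{R\le Q}\big(M_R\cdot V(z_i,z_{i'})+L_{ii'}\big),$$
where
$$V(z,z')=|R|\,\one[z=z']-1\;,\qquad L_{ii'}=\sum_{x\notin R}M_R*\delta_x*\delta_x.$$
Fix $R$, and let $X_{ii'}$ denote either of the two families of summands. The operator $\beta^{*m}$ is the restriction to symmetric functions of
$$(I_m\chi)(w)=\int_{\text{pairs }v_1,\dots,v_m}\chi(w*v_1*\dots*v_m).$$
Call the points of $w$ \emph{upper} and the other $2m$ points \emph{lower}. We claim:
\begin{enumerate}
\item[(a)] The $X_{ii'}$ are orthogonal, and $\|X_{ii'}\|,\|I_mX_{ii'}\|\le C$.
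\item[(b)] For upper $i,i'$ the $I_mX_{ii'}$ are orthogonal, of norm at most $Cm^{-1/4}$.
\item[(c)] If one index is a fixed lower point, the sum of $I_mX_{ii'}$ over the ordinary upper values of the other has norm at most $C\sqrt k$.
\end{enumerate}
These imply the lemma, because $km^{-1/4}+2m\sqrt k+m^2\le Ckm^{-1/4}$.

\emph{The terms with $V$.} We may assume $|R|>1$. For any function $\chi$, the norm of $M_R\chi$ is at most $|\Gamma_R|$ times the $L^2$-norm of $\chi$ for the uniform probability measure on configurations with colors in $R$. Under that measure the left colors are independent and uniform, given the positions. The function $V$ lies in $L^2_0(R)\otimes L^2_0(R)$, where $L^2_0$ denotes functions of mean zero. So for this family we drop the factor $M_R$, and prove (a)--(c) for the probability measure.

Let $v$ be the stack of $m$ independent uniform pairs with colors in $R$. By (\ref{eqn: pair}), $I_m$ acts on the remaining factor by taking the expectation over $v$. An upper point with left color $z_i$ in $w$ has left color $g_v(u_i)z_i$ in $w*v$, and the left colors of the lower points depend only on $v$. Now (a) is clear, and (c) holds by orthogonality for each fixed $v$.

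For upper $i,i'$ with positions $u,u'$ the expectation is $(\Theta^mV)(z_i,z_{i'})$, where
$$(\Theta\chi)(z,z')=\EE\,\chi\big(g_{v_1}(u)z,g_{v_1}(u')z'\big).$$
The operator $\Theta$ preserves $L^2_0(R)\otimes L^2_0(R)$, which gives the orthogonality in (b). Let $\ell=|u-u'|$. With probability $2\ell(1-\ell)$, exactly one of $u,u'$ lies between the two points of $v_1$. In that case one variable is fixed, and the other is moved by $\varphi_x^{\pm1}$, with $x\in R$ and the sign uniform. This Markov chain on $R$ is symmetric. It is irreducible because $R$ is connected, and aperiodic because $\varphi_x(x)=x$. Hence $\|\Theta\|\le1-c\ell(1-\ell)$ on $L^2_0(R)\otimes L^2_0(R)$. Integrating over $u,u'$ bounds the squared norm in (b) by $C/m$.

\emph{The terms with $L$.} Let $k_0$ be the total number of points of each sign. Then $0\le L_{ii'}\le C|R|^{-k_0}$, and $L_{ii'}$ is supported on the configurations in which exactly the points $i,i'$ have colors outside $R$. Stacking does not change upper colors, so all the orthogonality needed in (a)--(c) comes from disjoint supports.

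For a configuration $w'$, the measure of the pairs $v$ whose points both have colors in $R$ in $w'*v$ is
\begin{equation}\label{eqn: overlap}
\iint|g_{w'}(u)R\cap g_{w'}(u')R|\,du\,du'\le|R|.
\end{equation}
At most two of the lower pairs contain $i$ or $i'$, and the measure of all pairs is $q$. Integrating over $v_m,\dots,v_1$ in turn gives $I_mL_{ii'}\le C|R|^{m-k_0}$. This proves (a) and (c).

For (b), let $i,i'$ be upper, with positions $a<b$ in some order, and let $x\notin R$ be the color at $a$. We have $\varphi_x(R)\ne R$, since otherwise the sub-quandle generated by $R$ and $x$ would be disconnected. Suppose that $i,i'$ are the only points of $w'$ with colors outside $R$. Then $g_{w'}(u)R=R$ for $u<a$, and $g_{w'}(u)R\ne R$ for $a<u<b$. So (\ref{eqn: overlap}) improves to $|R|(1-a(b-a)/q)$, and
$$\|I_mL_{ii'}\|^2\le C\iint_{a<b}e^{-2ma(b-a)/q}\,da\,db\le Cm^{-1/2},$$
where we used $e^{-y}\le y^{-1/2}$.
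\end{proof}

\subsection{Damping of errors}
The errors of Lemma \ref{Lma: error} are nearly orthogonal to the image of $\beta^m$. On the other hand, a vector that keeps most of its norm through many rows must usually lie close to that image.

\begin{lemma}\label{Lma: damping}
Let $T_s\colon\HH_{k_{s-1}}\to\HH_{k_s}$, $1\le s\le b$, be row operators, possibly with extra points. Assume that $k_s\ge\kappa\ge m\ge1$ for all $s$ and that $b\le\alpha\kappa$. Let $h\ge1$. Call $s\in\{0,\dots,b\}$ \emph{good} if some $s'\in\{0,\dots,b\}$ satisfies
$$|s-s'|\le h\;,\qquad k_{s'}\le k_s-m,$$
and let $\nu$ be the number of other indices. If $e_s\in\HH_{k_s}$ satisfy $\|e_s\|\le1/\kappa$ and $\|\beta^{*m}e_s\|\le\eta/\kappa$, then
$$\Big\|\sum_{s=0}^bT_b\cdots T_{s+1}e_s\Big\|\le C_\alpha\left(\eta+\Big(\frac h{\sqrt\kappa}\Big)^{1/2}+\frac\nu\kappa\right).$$
\end{lemma}
\begin{proof}
Divide $\beta$ and $\beta^*$ by $1+q/\kappa$. By Lemma \ref{Lma: norm} the row operators become contractions. Each product changes by a scalar between $1$ and $e^{\alpha q}$, which we absorb into $e_s$. We keep the notation $\beta,T_s$ for the rescaled operators.

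For a contraction $T$ we have $0\le TT^*\le1$, and therefore
\begin{equation}\label{eqn: contraction}
\|G-TT^*G\|^2\le\|G\|^2-\|T^*G\|^2.
\end{equation}
Let $G_b\in\HH_{k_b}$ be a unit vector, and put $G_{s-1}=T_s^*G_s$. We must bound $\sum_s\ip{e_s}{G_s}$. The numbers $\Delta_s=\|G_s\|^2-\|G_{s-1}\|^2$ are nonnegative, with sum at most $1$.

At a birth, $G_{s-1}=\beta^*G_s$. At a death, $\|G_s-\beta^*G_{s-1}\|^2\le\Delta_s$ by (\ref{eqn: contraction}). At any other row $0\le T_s\le1$, so $\|G_s-G_{s-1}\|^2\le\Delta_s$.

Let $s$ be good, and let $s'$ be a nearest index with $k_{s'}=k_s-m$. For $r$ between $s'$ and $s$ we have $k_r\ge k_{s'}$, so we may form $\beta^{*(k_r-k_{s'})}G_r$. By the previous paragraph, these vectors for $r-1$ and $r$ differ by at most $\sqrt{\Delta_r}$. The same holds for the numbers $\|G_{r-1}\|$ and $\|G_r\|$. With $\sigma_s=\sum_{|r-s|\le h}\sqrt{\Delta_r}$ we obtain
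$$\|\beta^{*m}G_s\|\ge\|G_{s'}\|-\sigma_s\ge\|G_s\|-2\sigma_s.$$
By (\ref{eqn: contraction}), $\|G_s-\beta^m\beta^{*m}G_s\|\le2\sqrt{\sigma_s}$, and so
$$|\ip{e_s}{G_s}|\le\frac{\eta+2\sqrt{\sigma_s}}\kappa.$$
Cauchy--Schwarz gives $\sum_s\sigma_s\le(2h+1)\sqrt b$, and then $\sum_s\sqrt{\sigma_s}\le C_\alpha\kappa(h/\sqrt\kappa)^{1/2}$. Each remaining index contributes at most $1/\kappa$.
\end{proof}

\section{Calculating the Average for Links}

\subsection{Tangles with births only}
Let $F_k=\beta^k1=\Sym(F_1*\dots*F_1)\in\HH_k$. For $\psi\in\HH_r$ associativity gives
\begin{equation}\label{eqn: births}
\beta^{k-r}\psi=\Sym(\psi*F_{k-r})\;,\qquad\|\beta^{k-r}\psi\|\le\|\psi\|\,\|F_{k-r}\|.
\end{equation}

\begin{lemma}\label{Lma: ground}
Let $\Pi$ be the orthogonal projection of $L^2(\Omega_r)$ onto the functions fixed by all the $A_i'$. Then $\|\Pi(F_r-M)\|\to0$ as $r\to\infty$.
\end{lemma}
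\begin{proof}
Let $\chi=\Pi(F_r-M)$. It is symmetric, and $\chi(p*w)$ does not depend on the position of the point $p$. As long as $p$ passes no other point, the colors of $p*w$ do not change. So $\chi$ depends only on the signed word of a configuration. When $p$ passes a point, the word changes by a defining relation of $\B_Q$, and every such relation arises in this way. Hence $\chi$ is a function on $\B_Q$.

Let $O_R\subseteq\Omega_r$ be the set of configurations whose colors generate $R$ and which have $\rho_R=1$. By Lemma \ref{Lma: CP}, for large $r$ the function $\chi$ has a constant value $\chi_R$ on $O_R$, and $O_R$ has measure $(1+o(1))|R|^{2r}/|\Gamma_R|$. In particular $|R|^r|\chi_R|\le C\|\chi\|$. The part of $M_R$ outside $O_R$ has norm $o(1)$, so
$$\ip{M_R}\chi=|R|^r\chi_R+o(\|\chi\|).$$
A stack of $r$ pairs lies in $O_R$, where $R$ is generated by their colors. There are $(1-o(1))|R|^r$ sequences of $r$ colors that generate $R$, so
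$$\ip{F_r}\chi=\sum_R|R|^r\chi_R+o(\|\chi\|).$$
Thus $\|\chi\|^2=\ip{F_r-M}\chi=o(\|\chi\|)$.
\end{proof}

\begin{proposition}\label{Prp: births}
We have $\|F_k-M\|\to0$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Put $N_k=\max_{j\le k}\|F_j\|$. Lemmas \ref{Lma: error} and \ref{Lma: damping}, with $\kappa=r$ and $m=h=\lfloor r^{1/8}\rfloor$, give
$$\|\beta^{r'-r}M^{(r)}-M^{(r')}\|\le Cr^{-c}\qquad(r\le r'\le2r).$$
Summing over dyadic intervals and using (\ref{eqn: births}), we get
$$\|\beta^{k-r}M^{(r)}-M^{(k)}\|\le Cr^{-c}N_k\qquad(k\ge r).$$
The images of the $1-A_i'$ span a dense subspace of $\ker\Pi$. By Lemma \ref{Lma: ground} we can therefore write
$$F_r-M^{(r)}=\psi_r+\sum_i(1-A_i')\xi_{r,i}\;,\qquad\|\psi_r\|\to0.$$
Associativity gives $A_i'(\xi*F_{k-r})=(A_i'\xi)*F_{k-r}$. Hence
$$\|F_k\|^2=\ip{\beta^{k-r}M^{(r)}}{F_k}+\ip{\psi_r*F_{k-r}}{F_k}+\sum_i\ip{\xi_{r,i}*F_{k-r}}{(1-A_i')F_k}.$$
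With $\epsilon_k=\max_i\|(1-A_i')F_k\|/\|F_k\|$, this yields
\begin{equation}\label{eqn: record}
\|F_k\|\le\|M^{(k)}\|+\big(Cr^{-c}+\|\psi_r\|+C_r\epsilon_k\big)N_k.
\end{equation}
Since $\|F_k\|^2=\ip{F_1*F_{k-1}}{F_k}$, Lemma \ref{Lma: norm}(1) gives
$$\epsilon_k^2\le1-\frac{\|F_k\|^2}{\lambda_{k-1}^2\|F_{k-1}\|^2}.$$
So $\epsilon_k\to0$ along any sequence of $k$ on which $\liminf\|F_k\|/\|F_{k-1}\|\ge1$. As $r$ is arbitrary, (\ref{eqn: record}) shows that $\|F_k\|\le\|M^{(k)}\|+o(N_k)$ along such a sequence.

If $N_k$ were unbounded, the $k$ with $\|F_k\|=N_k$ would form such a sequence, which is absurd. So $N_k$ is bounded. A sequence realizing a positive $\limsup\|F_k\|$ also qualifies, and hence $\limsup\|F_k\|^2\le P_Q$. Finally, Proposition \ref{Prp: model} gives $\ip{F_k}M=\beta^{*k}M=P_Q$. Therefore
$$\limsup\|F_k-M\|^2\le P_Q-2P_Q+P_Q=0.\qedhere$$
\end{proof}

\subsection{Random grids}
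For large $n$ put
$$r_0=\lfloor n^{1/(q+3)}\rfloor\;,\qquad h=\lfloor r_0^{1/4}\rfloor\;,\qquad m=\lfloor h^{1/4}\rfloor.$$
Let $\Ev$ be the event that
\begin{align*}
k_s&\ge\tfrac14\min(s,n-s)&&(r_0\le s\le n-r_0),\\
\Big|k_s-k_{s-h}-\frac{h(n-2s+h)}n\Big|&\le h^{2/3}&&(h\le s\le n).
\end{align*}
The variable $k_s$ is hypergeometric, with mean $s(n-s)/n$. The difference $k_s-k_{s-h}$ is the number of $i\in(s-h,s]$ with $\pi(i)>s$, minus the number with $\pi^{-1}(i)\le s-h$, and both are hypergeometric. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding},
$$\PP(\Ev^c)\le Ce^{-n^c}.$$
In view of (\ref{eqn: Lambda}), (\ref{eqn: moments}) and H\"older's inequality, the contribution of $\Ev^c$ to each expectation below is smaller than any power of $1/n$.

\begin{lemma}\label{Lma: window}
Let $r_0\le a\le b\le n-r_0$ and $b-a\le\alpha\min(a,n-b)$. On $\Ev$, with or without extra points,
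$$\|U(a,b)\|\le C_\alpha\;,\qquad\|U(a,b)M-M\|\le C_\alpha n^{-c}.$$
For two extra points $i,i'$ we also have $\big\|\sum_{s=a}^bU(s,b)E_{ii'}\big\|\le C_\alpha n^{1-c}$.
\end{lemma}
\begin{proof}
Take $\kappa=\frac14\min(a,n-b)$. The first bound follows from Lemma \ref{Lma: norm}. On $\Ev$ we have $k_{s-h}\le k_s-m$ for $h\le s\le n/2-nh^{-1/4}$, and $k_{s+h}\le k_s-m$ for $n/2+nh^{-1/4}\le s\le n-h$. So an index is good unless it is within $h$ of $a$ or $b$, or within $nh^{-1/4}$ of $n/2$. The last case can occur only if $n\le C_\alpha\kappa$. Thus $\nu/\kappa\le C_\alpha n^{-c}$, and also $h/\sqrt\kappa\le Cn^{-c}$. Now
$$U(a,b)M-M=\sum_{a<s\le b}U(s,b)(T_sM-M),$$
and only births contribute. Both remaining claims follow from Lemmas \ref{Lma: error} and \ref{Lma: damping}, the last one with $e_s$ a constant multiple of $E_{ii'}/\kappa$.
\end{proof}

\begin{proposition}\label{Prp: grid}
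The quantity $N=\max_{t\le n/4}(\EE\|f_{t,k_t}\|^2)^{1/2}$ is bounded in $n$, and
$$\max_{r_0\le t\le n/4}\EE\|f_{t,k_t}-M\|^2\to0.$$
\end{proposition}
\begin{proof}
Let $r\le r_0$ and $r\le t\le n/4$, and let $k'$ be as in Proposition \ref{Prp: block}. If $k_r=r$, the first $r$ rows are births and $U(0,r)1=F_r$. In general they contain at most $(r-k_r)/2$ deaths. Matching each death with a birth, Lemma \ref{Lma: norm} gives
$$\|U(0,r)1\|^2\le q^{r-k_r}\prod_{k<k_r}\lambda_k^2\le q^{r-k_r}(r+1)^{q-1}.$$
Given $k'$, the law of $\pi$ is invariant under permuting its values outside $(r,t]$. Since $r-k_r$ counts the $i\le r$ with $\pi(i)\le r$, a union bound gives $\PP(r-k_r\ge j\;|\;k')\le(2r^2/n)^j$. As $r_0^{q+1}=o(n)$, we conclude that
\begin{equation}\label{eqn: start}
\EE\big[\|U(0,r)1-M\|^2\;\big|\;k'\big]\le\|F_r-M\|^2+o(1),
\end{equation}
uniformly in $r$, $t$ and $k'$. By Proposition \ref{Prp: births}, this bounds $\EE\|f_{t,k_t}\|^2$ for $t\le r_0$.

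For $r_0\le t\le n/4$, choose $r_0<r_1<\dots<r_l=t$ with $r_j\le2r_{j-1}$ and $l\le C\log n$. Then
$$U(0,t)1-M=U(r_0,t)\big(U(0,r_0)1-M\big)+\sum_{j=1}^lU(r_j,t)\big(U(r_{j-1},r_j)M-M\big).$$
Take expectations given $k_t$ and apply Proposition \ref{Prp: block} to each term. For the first term we use (\ref{eqn: start}) and Proposition \ref{Prp: births}, and for the others Lemma \ref{Lma: window}. This gives
$$\big(\EE\|f_{t,k_t}-M\|^2\big)^{1/2}\le\big(o(1)+Cn^{-c}\log n\big)N+o(1),$$
uniformly in $t$. Hence $N\le C+o(1)N$. So $N$ is bounded, and the same inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main} for links]
Use (\ref{eqn: split}) with $a=\lfloor n/4\rfloor$, and note that $k_{n-a}$ has the law of $k_a$. Proposition \ref{Prp: grid}, Lemma \ref{Lma: window} and Proposition \ref{Prp: model} give
$$Z_n=\EE\big[\one_\Ev\ip MM\big]+o(1)=P_Q+o(1).$$
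Let $Z_n'$ be the contribution of derangements to $Z_n$. Sorting permutations by their fixed points gives $Z_n=\sum_jZ'_{n-j}/j!$, and therefore
$$Z_n'=\sum_{j=0}^n\frac{(-1)^j}{j!}Z_{n-j}\to e^{-1}P_Q.$$
The probability of a derangement tends to $e^{-1}$, so $\EE\,\col_Q(L_n)\to P_Q$. Sub-quandles of $Q$ are stable, and the dominant version follows from (\ref{eqn: col}) by induction on $|Q|$.
\end{proof}

\section{From Links to Knots}
A permutation is an $n$-cycle with probability $1/n$, so the result for knots does not follow by conditioning. We cancel the unwanted components against antisymmetric functions, in the spirit of \cite{PS}. For every $\pi$,
$$n\cdot\one[\pi\text{ is an }n\text{-cycle}]=\sum_{J\;:\;\pi(J)=J}|J|\,(-1)^{\cyc(\pi|_J)-1}.$$
Indeed, the length of a given cycle appears on the right multiplied by an alternating sum over all sets of other cycles.

Let $Y(J)$ be the average of $(-1)^{\cyc(\pi|_J)-1}\col_Q$ given that $\pi(J)=J$, and let $Y_{n,j}$ be the average of $Y(J)$ over the sets of size $j$. Since $\PP(\pi(J)=J)=\binom n{|J|}^{-1}$,
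\begin{equation}\label{eqn: sieve}
\EE\,\col_Q(K_n)=\sum_{j=1}^nj\,Y_{n,j}.
\end{equation}
We call the rows in $J$ \emph{marked}, and treat their columns as extra points. The other rows carry an independent uniform permutation of $n'=n-j$ letters. The notation $k_s$, $T_s$, $U$, $\Lambda$, $\Ev$ now refers to those rows.

\begin{lemma}\label{Lma: sign}
Let $|J|=j\ge1$ and let $n$ be large. Then
$$|Y(J)|\le(n+1)^q\,\frac{(5q)^j}{j!}\;,\qquad\text{and}\qquad|Y(J)|\le Cj^C\,\frac{(5q)^j}{j!}\quad\text{if }j\le\log^2n.$$
\end{lemma}
\begin{proof}
Fix the types of the marked rows. We generate $\pi|_J$ as follows. The marked columns of each sign at a given level are numbered $1,\dots,l$. A birth gives its columns the number $l+1$. A move or a death acts on the columns numbered $l$. After each marked row we renumber the two families by independent uniform permutations.

The arcs above a level match the positive marked columns with the negative ones, and so define a permutation $\mu$ of $\{1,\dots,l\}$. Consider the product of $\sgn(\mu)$ with $-1$ for each marked component closed so far. Births and moves do not change it. A renumbering multiplies it by the signs of the two permutations. A death either closes a component or removes $l$ from a nontrivial cycle of $\mu$, and in both cases the product changes sign. Hence $(-1)^{\cyc(\pi|_J)}$ is the product of the signs of all the renumberings, up to a sign determined by the types.

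As in Proposition \ref{Prp: transfer}, the signed average given the types of all rows is now, up to sign, a product of operators. They act on functions that are antisymmetric in the extra points. A marked birth acts by $\psi\mapsto\Alt(\psi*F_1)$, a marked death by the adjoint, and a marked move by $\Alt\circ A_i$. By Lemma \ref{Lma: norm}(2), a marked non-void row going from $l$ to $l'$ has norm at most $q/\max(l,l')$. These denominators cancel the weights in (\ref{eqn: types}). There are at most $5^j$ sequences of marked types, so the marked rows contribute a factor of at most $(5q)^j/j!$ on average. The other rows contribute at most $\Lambda$, and (\ref{eqn: moments}) gives the first bound.

For the second bound, put $a=\lfloor n'/4j\rfloor$. A cyclic shift of the rows does not change $Y(J)$, so we may assume that the first $a$ and the last $a$ rows are unmarked. As in (\ref{eqn: split}), averaging over their types gives the vectors $f_{a,k_a}$ and $f_{a,k_{n'-a}}$. Their norms have bounded second moments by Proposition \ref{Prp: grid}. On $\Ev$, the product of the norms of the remaining unmarked rows is at most
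$$\exp\Big(C\sum_{a\le s\le n'-a}\frac1{\min(s,n'-s)}\Big)\le Cj^C.\qedhere$$
\end{proof}

\begin{lemma}\label{Lma: fixed j}
As $n\to\infty$, we have $Y_{n,1}\to P_Q$, and $Y_{n,j}\to0$ for each fixed $j\ge2$.
\end{lemma}
\begin{proof}
Fix $0<\epsilon<1/4$ and put $a=\lfloor\epsilon n'\rfloor$. By Lemma \ref{Lma: sign}, the sets $J$ that meet the first or last $a$ rows contribute at most $C_j\epsilon$. The others correspond to sequences
$$a=s_0\le s_1\le\dots\le s_j\le s_{j+1}=n'-a,$$
where $s_l$ is the number of unmarked rows above the $l$-th marked row. Fix the permutation $\sigma$ of $\{1,\dots,j\}$ that $\pi$ induces on the marked rows. We claim that $\EE\,\col_Q$, averaged over these sequences, tends to $P_Q$. The lemma then follows by letting $\epsilon\to0$, because the average of $(-1)^{\cyc(\sigma)-1}$ is $1$ for $j=1$ and $0$ for $j\ge2$.

With $\sigma$ fixed, we do not permute the extra points. A marked birth acts by $\psi\mapsto\psi*F_1$, a marked death by the adjoint, and a marked move by some $A_i$. Each has norm at most $\sqrt q$. Let $W$ be the product of all operators other than those of the first and last $a$ rows. Constants may now depend on $j$ and $\epsilon$. On $\Ev$ the norm of $W$ is bounded. By Proposition \ref{Prp: grid}, the average number of colorings is therefore
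$$\EE\,\ip{Wf_{a,k_a}}{f_{a,k_{n'-a}}}=\EE\big[\one_\Ev\ip{WM}M\big]+o(1).$$
Expand $WM-M$ as a telescoping sum. Each of the $j+1$ runs of unmarked rows contributes $O(n^{-c})$, by Lemma \ref{Lma: window}. Marked rows other than births contribute nothing, by Proposition \ref{Prp: model}. If the $l$-th marked row is a birth, it contributes
$$W'\,U(s_l,s_{l+1})E_{ii'},$$
where $W'$ is bounded and does not depend on $s_l$. By Lemma \ref{Lma: window}, the sum of this term over $s_l\in[s_{l-1},s_{l+1}]$ has norm $O(n^{1-c})$. Its sum over all sequences thus has norm $O(n^{j-c})$, while the number of sequences has order $n^j$. Hence the average of $WM-M$ tends to zero on $\Ev$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main} for knots]
By Lemma \ref{Lma: sign}, the terms of (\ref{eqn: sieve}) with $j>\log^2n$ have sum $o(1)$, and the others are dominated by a convergent series. Lemma \ref{Lma: fixed j} gives $\EE\,\col_Q(K_n)\to P_Q$. The dominant version follows as for links.
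\end{proof}

\section{Products and Branched Covers}

\begin{corollary}\label{Cor: moments}
Let $Q_1,\dots,Q_r$ be stable. For both $L_n$ and $K_n$,
$$\EE\,[\col_{Q_1}\cdots\col_{Q_r}]\to P_{Q_1\times\dots\times Q_r},$$
which is the same moment for $\widehat{B_n}$ with $n\gg0$. For stable $Q$, the probability that a dominant $Q$-coloring exists is at least $(P_Q^\dom)^2/P_{Q\times Q}-o(1)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{Thm: main} to the product, using (\ref{eqn: col}) and Theorem \ref{Thm: DS}. The last claim follows by Cauchy--Schwarz.
\end{proof}

Let $K$ be a knot with meridian $\mu$. The quotient of its group by the relation $\mu^d=1$ is $\pi_1\Sigma_d(K)\rtimes\langle\mu\rangle$, where $\mu$ has order $d$ and acts as a deck transformation. For a group $H$ with an automorphism $\gamma$, let $\Sur_\gamma(\pi_1\Sigma_d(K),H)$ be the set of surjections that carry the action of $\mu$ to $\gamma$. As $\mu$ normally generates the knot group, this set is empty unless $H$ is generated by the elements $x^{-1}\gamma(x)$. Following \cite{LWZ}, we then call $H$ \emph{admissible}.

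\begin{theorem}\label{Thm: covers}
Let $H$ be a finite group of order prime to $d$, admissible for an automorphism $\gamma$ with $\gamma^d=1$. Then
$$\EE\,|\Sur_\gamma(\pi_1\Sigma_d(K_n),H)|\to|H^\gamma|\cdot|H_2(H,\ZZ)_\gamma|,$$
where the two factors are the orders of the invariants and of the coinvariants.
\end{theorem}
\begin{proof}
Let $G=H\rtimes\langle\tau\rangle$, where $\tau$ has order $d$ and acts by $\gamma$. Let $Q$ be the conjugacy class of $\tau$, with $\varphi_x(y)=xyx^{-1}$. Then $|Q|=[H:H^\gamma]$. By admissibility $Q$ generates $G$, and $[G,G]=H$.

The quandle $Q$ is stable. Indeed, let $R\le Q$ generate the subgroup $G'$, and let $x,y\in R$. The groups $\langle x\rangle$ and $\langle y\rangle$ are complements to $G'\cap H$, so they are conjugate in $G'$ by the Schur--Zassenhaus theorem. The conjugation takes $x$ to $y$, since the two have the same image in $G/H$.

Dominant $Q$-colorings of $K$ are the surjections from its group to $G$ that send $\mu$ into $Q$. Those with $\mu\mapsto\tau$ correspond to $\Sur_\gamma(\pi_1\Sigma_d(K),H)$, which therefore has $\col_Q^\dom(K)/|Q|$ elements. By Theorem \ref{Thm: main} the limit is $P_Q^\dom/|Q|$.

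For a conjugacy class $Q$ generating a finite group $G$, the number of braid orbits on generating tuples in $Q^n$ is $|[G,G]|\cdot|H_2(G,Q)|$ for $n\gg0$; see \cite[Theorems 2.5 and 3.1]{Wood} and \cite[Theorem 1.4]{Seguin}. Here $H_2(G,Q)$ is the quotient of $H_2(G,\ZZ)$ by the classes of the tori given by commuting pairs $(x,y)$ with $x\in Q$. In our case these classes have order dividing $d$. By coprimality $H_2(G,\ZZ)=H_2(H,\ZZ)_\gamma$, which has order prime to $d$, so they vanish. Thus
\begin{equation}\label{eqn: value}
P_Q^\dom=|H|\cdot|H_2(H,\ZZ)_\gamma|,
\end{equation}
and the theorem follows.
\end{proof}

\begin{theorem}\label{Thm: Poisson}
Let $S$ be a finite non-abelian simple group and let $d$ be a prime not dividing $|\Aut(S)|$. The number of normal subgroups of $\pi_1\Sigma_d(K_n)$ with quotient $S$ is $dX_n$, where $X_n$ converges in law to a Poisson variable of mean $|H_2(S,\ZZ)|/(d\,|\Out(S)|)$.
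\end{theorem}
\begin{proof}
If $\mu$ preserved one of these subgroups, it would act trivially on the quotient, because $d\nmid|\Aut(S)|$. This contradicts admissibility. So the subgroups fall into $X_n$ orbits of size $d$.

Let $H=(S^r)^d$, with $\gamma$ the cyclic shift. This group is admissible, since the elements $x^{-1}\gamma(x)$ generate a normal subgroup that projects nontrivially to every factor. An equivariant homomorphism to $H$ is the same as an $r$-tuple of homomorphisms to $S$. By Hall's lemma \cite{Hall}, it is surjective iff these are surjective and their kernels lie in distinct orbits. Hence
$$|\Sur_\gamma(\pi_1\Sigma_d(K_n),H)|=(d\,|\Aut(S)|)^r\,X_n(X_n-1)\cdots(X_n-r+1).$$
We have $H^\gamma\simeq S^r$ and, as $S$ is perfect, $H_2(H,\ZZ)_\gamma\simeq H_2(S,\ZZ)^r$. By Theorem \ref{Thm: covers}, the factorial moments of $X_n$ converge to those of the stated Poisson law, and they determine it.
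\end{proof}

\begin{remark}
The limiting mean of $dX_n$ is $|H_2(S,\ZZ)|/|\Out(S)|$. This is the constant that Dunfield and Thurston \cite{DT} found for random Heegaard splittings of large genus. For general stable quandles the moments in Corollary \ref{Cor: moments} grow quickly, and we do not claim that they determine a limit law.
\end{remark}

\section{Examples and Computations}

\subsection{The group $A_5$}
Both $H_2(A_5,\ZZ)$ and $\Out(A_5)$ have order $2$. So for a prime $d\ge7$,
$$\PP\big(\pi_1\Sigma_d(K_n)\text{ surjects onto }A_5\big)\to1-e^{-1/d}.$$

\subsection{The Alexander polynomial modulo $p$}

\begin{proposition}
Let $p$ be a prime and let $a\in\FF_p\setminus\{0,\pm1\}$. The Alexander polynomial satisfies
$$\PP\big(\Delta_{K_n}(a)\ne0\text{ in }\FF_p\big)\to\prod_{i\ge1}(1-p^{-i}).$$
\end{proposition}
\begin{proof}
Let $r$ be the dimension of the quotient of the Alexander module by $(p,t-a)$, so that $\Delta_{K_n}(a)\ne0$ iff $r=0$. Apply Theorem \ref{Thm: covers} with $d$ the order of $a$, $H=\FF_p^j$ and $\gamma=a$. Since $a^2\ne1$, both $H^\gamma$ and $(\wedge^2H)_\gamma$ vanish. Hence $\EE|\Sur(\FF_p^r,\FF_p^j)|\to1$ for every $j$. Consider
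$$\sum_{j=0}^l\frac{(-1)^j\,|\Sur(\FF_p^r,\FF_p^j)|}{(p-1)\cdots(p^j-1)}=\sum_{j=0}^l(-1)^jp^{\binom j2}\binom rj_p.$$
This equals $1$ if $r=0$, and $(-1)^lp^{\binom{l+1}2}\binom{r-1}l_p$ otherwise. So it bounds $\one[r=0]$ alternately from above and from below. The limit is therefore $\sum_j(-1)^j/((p-1)\cdots(p^j-1))$, which is the stated product by Euler's identity.
\end{proof}

\subsection{Small quandles}
Let $Q=(\FF,a)$ be a finite field with $\varphi_x(y)=(1-a)x+ay$, where $a\ne0,1$ generates $\FF$ as a ring. The sub-quandles of $Q$ and $Q\times Q$ are the affine subspaces, and (\ref{eqn: value}) gives $P_R^\dom$ for each of them. We obtain the following limits, for both $K_n$ and $L_n$. Here $p$ is an odd prime.
$$\begin{array}{|l|c|c|c|}
\hline
Q&\EE\,\col_Q&\EE\,\col_Q^\dom&\mathrm{Var}(\col_Q)\\
\hline\hline
(\FF_3,-1)&6&3&36\\
(\FF_4,a)&12&8&288\\
\hline
(\FF_p,-1)&2p&p&2p^2(p-1)\\
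(\FF_p,a),\;a\ne-1&2p&p&p^2(p-1)\\
\hline
\end{array}$$

\begin{thebibliography}{EHLN16}

\bibitem[BK25]{BK} S. Barthel and Y. Kotorii. Linking number of grid models. arXiv:2506.02369, 2025.

\bibitem[Bon21]{Bonatto} M. Bonatto. Superconnected left quasigroups and involutory quandles. arXiv:2103.06604, 2021.

\bibitem[Cro95]{Cromwell} P. R. Cromwell. Embedding knots and links in an open book I: Basic properties. \emph{Topology Appl.} 64, 1995.

\bibitem[Doi20]{Doig} M. I. Doig. Typical knots: size, link component count, and writhe. arXiv:2004.07730, 2020.

\bibitem[DS23]{DS} A. Davis and T. M. Schlank. The Hilbert polynomial of quandles and colorings of random links. arXiv preprint, April 2023.

\bibitem[DT06]{DT} N. M. Dunfield and W. P. Thurston. Finite covers of random 3-manifolds. \emph{Invent. Math.} 166, 2006.

\bibitem[EHLN16]{EHLN} C. Even-Zohar, J. Hass, N. Linial and T. Nowik. Invariants of random knots and links. \emph{Discrete Comput. Geom.} 56, 2016.

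\bibitem[EVW16]{EVW} J. S. Ellenberg, A. Venkatesh and C. Westerland. Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields. \emph{Ann. of Math.} 183, 2016.

\bibitem[EZ17]{EZ} C. Even-Zohar. Models of random knots. \emph{J. Appl. Comput. Topol.} 1, 2017.

\bibitem[FV91]{FV} M. D. Fried and H. V\"olklein. The inverse Galois problem and rational points on moduli spaces. \emph{Math. Ann.} 290, 1991.

\bibitem[Hal36]{Hall} P. Hall. The Eulerian functions of a group. \emph{Quart. J. Math.} 7, 1936.

\bibitem[Hoe63]{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem[Joy82]{Joyce} D. Joyce. A classifying invariant of knots, the knot quandle. \emph{J. Pure Appl. Algebra} 23, 1982.

\bibitem[LM95]{LM} A. Liguori and M. Mintchev. Fock representations of quantum fields with generalized statistics. \emph{Comm. Math. Phys.} 169, 1995.

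\bibitem[LWZ24]{LWZ} Y. Liu, M. M. Wood and D. Zureick-Brown. A predicted distribution for Galois groups of maximal unramified extensions. \emph{Invent. Math.} 237, 2024.

\bibitem[PS80]{PS} G. Parisi and N. Sourlas. Self avoiding walk and supersymmetry. \emph{J. Physique Lett.} 41, 1980.

\bibitem[Seg24]{Seguin} B. Seguin. Counting components of Hurwitz spaces. arXiv:2409.18246, 2024.

\bibitem[SW24]{SW} W. Sawin and M. M. Wood. Finite quotients of 3-manifold groups. \emph{Invent. Math.} 237, 2024.

\bibitem[Woo21]{Wood} M. M. Wood. An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland. \emph{Res. Math. Sci.} 8, 2021.

\end{thebibliography}

\end{document}
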